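# Definable Hamel bases and Bernstein sets without countable choice: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kanovei and Schindler built a model of ZF in which countable choice for reals fails and there are $\Delta^1_2$ Luzin and Sierpiński sets, a $\Delta^1_3$ Bernstein set and a $\Delta^1_3$ Hamel basis. We give a short proof that replaces their Jensen-type forcing by ternary Sacks forcing and rests on one fusion lemma. It also lowers the complexity of the Hamel basis to $\Delta^1_2$.

## 1. Introduction

$\mathsf{AC}_\omega(\mathbb R)$ says that every sequence of nonempty sets of reals has a choice function. A *Luzin* (*Sierpiński*) set is an uncountable set of reals that meets every meager (null) set in a countable set. A set is *Bernstein* if both it and its complement meet every perfect set. A *Hamel basis* is a basis of $\mathbb R$ over $\mathbb Q$. All pointclasses below are lightface.

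**Theorem.** There is a model of $\mathsf{ZF}+\neg\mathsf{AC}_\omega(\mathbb R)$ in which there are

- (a) a $\Delta^1_2$ Luzin set,
- (b) a $\Delta^1_2$ Sierpiński set,
- (c) a $\Delta^1_3$ Bernstein set,
- (d) a $\Delta^1_2$ Hamel basis.

**Previous results.** Beriashvili, Schindler, Wu and Yu [1] found a Hamel basis in the Cohen–Halpern–Lévy model. Kanovei and Schindler [4] proved the Theorem with $\Delta^1_3$ in (d). Schilhan [8], using iterated Sacks forcing and his work on hypergraphs [7], obtained (a), (b) and (d), but only a $\Delta^1_4$ Bernstein set, so his result does not imply theirs. He later showed that the iterated Sacks model over $L$ has no $\Delta^1_3$ Bernstein set [9]. To my knowledge, [4] is the only earlier proof of the full Kanovei–Schindler theorem.

**What is new.** The proof in [4] constructs a variant of Jensen's forcing by a recursion through the $J$-hierarchy. It then proves a sealing lemma, the countable chain condition, a characterization of generic tuples and the $\Pi^1_2$ definability of the set of generic reals. Its Hamel basis also needs an intersection theorem for intermediate models and an absoluteness argument about names.

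None of these steps occurs here. Our forcing has a one-line definition, and we never need to define its generic reals. This is made possible by a new Bernstein set (Section 6): we rank each nonconstructible real by how sparsely a constructible tree through it can split, and take the parity of the rank. The conjunction of (c) and (d) without countable choice also appears to be new.

**Credits.** The forcing is a version of that of Newelski and Rosłanowski [6]. The model has the Cohen–Halpern–Lévy form, as in [4]. Section 4 is the classical use of the Sacks property. Lemma 2 is a Mycielski-type argument [5], and an elementary case of the kind of dichotomy proved in [7]. Building a basis from $\aleph_1$ compact sets follows [2] and [7].

We use no theorem from these papers. We assume only textbook facts about forcing, $L$ and absoluteness [3].

**Convention.** A closed set, $\sigma$-compact set or continuous function is *in $L$* if it has a code in $L$. In larger models we reinterpret the code. Inclusion, injectivity and linear independence are $\Pi^1_1$ statements about codes, so they are absolute.

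## 2. Fusion

In this section we work in $L$.

A *triple* consists of three points of $3^\omega$ extending $t^\frown0$, $t^\frown1$, $t^\frown2$ respectively, for some finite sequence $t$, its *root*. A *condition* is a nonempty closed subset of $3^\omega$ in which every nonempty relatively open set contains a triple. Conditions are ordered by inclusion. A nonempty relatively clopen subset of a condition is a condition.

Let $X_n=(3^\omega)^n$, and for $u\in X_n$ write $u|k=(u_i|k)_{i<n}$. A *box* is a product $p=\prod_{i<n}p_i\subseteq X_n$ of conditions.

A *$k$-system in $p$* is a family of conditions $P_{i,\sigma}\subseteq p_i$, for $i<n$ and $\sigma\in3^k$. Its *cells* are the boxes
$$P^\tau=\prod_{i<n}P_{i,\tau_i},\qquad \tau\in(3^k)^n .$$
A *$k$-requirement* is a property of $k$-systems in $p$ that is preserved by shrinking the conditions and can always be achieved by shrinking them.

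**Lemma 1 (fusion).** Let $p$ be a box, and let finitely many $k$-requirements be given for each $k$. There are a box $q\subseteq p$ and homeomorphisms $h_i:3^\omega\to q_i$, preserving triples in both directions, such that for each $k$ the $k$-system of sets $\{h_i(y):y\supset\sigma\}$ meets the $k$-requirements.

*Proof.* Shrink $p$ to meet the $0$-requirements. Given the $k$-system $(P_{i,\sigma})$, choose a triple in each $P_{i,\sigma}$, with root $t_{i,\sigma}$. The sets
$$\{y\in P_{i,\sigma}:y\supset t_{i,\sigma}{}^\frown a\},\qquad a<3,$$
form a $(k+1)$-system. Shrink it to a system $(P_{i,\sigma^\frown a})$ that meets the $(k+1)$-requirements.

Put $h_i(y)=\bigcup_k t_{i,y|k}$ and $q_i=h_i[3^\omega]$. Since conditions are closed, $h_i(y)\in P_{i,y|k}$ for all $k$. Two points split at $\sigma$ exactly when their images split at $t_{i,\sigma}$. So $h_i$ is a homeomorphism onto $q_i$ that preserves triples in both directions. ∎

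A *freezing* is a map $X_n\to X_n$ that replaces at least one coordinate by a constant and leaves the other coordinates unchanged.

**Lemma 2.** Let $\mathcal R$ be a countable family of closed relations on $X_n$, each of finite positive arity. Every box $p$ contains a box $q$ such that one of the following holds.

1. No tuple of distinct points of $q$ satisfies a relation in $\mathcal R$.
2. There are $R\in\mathcal R$ and freezings $\pi_1,\dots,\pi_l$ ($l\ge0$) such that $R(u,\pi_1u,\dots,\pi_lu)$ holds for all $u\in q$.

*Proof.* Suppose that no box $q\subseteq p$ satisfies (2). Let $R\in\mathcal R$ have arity $l+1$, and let $\tau^0,\dots,\tau^l\in(3^k)^n$ be distinct. We claim that
$$R\cap(P^{\tau^0}\times\dots\times P^{\tau^l})=\emptyset$$
is a $k$-requirement.

Given a $k$-system, pick points $v_{i,\sigma}\in P_{i,\sigma}$. They determine a point $v^\tau$ in each cell. Let $u=v^{\tau^0}$ vary over its cell, keeping all the other $v_{i,\sigma}$ fixed. For $j\ge1$ we have $v^{\tau^j}=\pi_ju$ for a freezing $\pi_j$, because $\tau^j\ne\tau^0$. Since (2) fails for $P^{\tau^0}$, some $u$ gives $(v^{\tau^0},\dots,v^{\tau^l})\notin R$. As $R$ is closed, it now suffices to shrink each $P_{i,\sigma}$ to a small clopen neighbourhood of $v_{i,\sigma}$. This proves the claim.

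Apply Lemma 1, imposing at level $k$ all these requirements for the first $k$ relations in $\mathcal R$. Distinct points of $q$ lie in distinct cells for all large $k$, so (1) holds. ∎

## 3. The model

Let $G$ be generic over $L$ for the finite-support product of $\omega$ copies of our forcing, and let $s_0,s_1,\ldots\in3^\omega$ be the generic reals. Put
$$A=\{s_i:i<\omega\},\qquad M=L(A),\qquad N_n=L[G|n].$$
Here $G|n$ is the restriction of $G$ to the first $n$ coordinates, a generic filter of boxes in $X_n$. We prove the Theorem in the ZF model $M$.

**Lemma 3.** Every subset of $L$ that belongs to $M$ lies in some $N_n$. Moreover, $\mathsf{AC}_\omega(\mathbb R)$ fails in $M$.

*Proof.* Such a set is defined in $L[G]$ by a formula $\psi(y)$ whose parameters are ordinals, $A$, and $s_0,\dots,s_{n-1}$ for some $n$. If $p$ forces $\psi(\check y)$, then so does $p|n$. Otherwise some $p'\le p|n$ forces $\neg\psi(\check y)$, and a permutation of the coordinates $\ge n$ makes $p'$ compatible with $p$ while fixing the names of the parameters. So the set lies in $N_n$.

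For $i\ge n$ we have $s_i\notin N_n$, by the product lemma and the density of the conditions omitting any given point. Thus $A$ is infinite and each $A\cap N_n$ is finite. A sequence in $M$ choosing an injective $k$-tuple from $A$ for every $k$ would be coded by a real. It would therefore lie in some $N_n$, which is impossible. ∎

Call $z\in X_n\cap M$ *generic* if every dense set of boxes in $L$ has a member containing $z$. The point $(s_0,\dots,s_{n-1})$ is generic, and so is every subtuple of a generic point.

For $n\ge1$, a *triple in $X_n$* consists of three points that form a triple in coordinate $0$ and agree in all other coordinates. Every box contains one. Hence:

**(G)** *If $n\ge1$, a closed set $C\subseteq X_n$ in $L$ that contains a generic point contains a triple.*

Indeed, otherwise every box has a point outside $C$, so the boxes disjoint from $C$ are dense.

**Lemma 4.** If $\varphi:\omega\to L$ lies in $N_n$, there are a generic $z\in X_n$ and a function $\Phi\in L$ such that $\varphi(k)=\Phi(z|k)$ for all $k$.

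*Proof.* Fix a name $\dot\varphi$. "Every cell decides $\dot\varphi(k)$" is a $k$-requirement, since we can treat the finitely many cells one after another. By density, $G|n$ contains a box $q$ given by Lemma 1 for these requirements. Let $h=\prod_i h_i$, let $\Phi(\tau)$ be the value decided by the cell with index $\tau$, and let $z=h^{-1}(s_0,\dots,s_{n-1})$.

The cell with index $z|k$ belongs to $G|n$, so $\varphi(k)=\Phi(z|k)$. The point $z$ is generic because $h$ maps the poset of boxes isomorphically onto the poset of boxes contained in $q$. ∎

Lemmas 3 and 4 have two immediate consequences in $M$.

- Every element of $2^\omega$ is $f(z)$ for some $n$, some generic $z\in X_n$ and some continuous $f$ on $X_n$ that is in $L$. By binary expansion, the same holds for every element of $\mathbb R$.
- For each $\varphi:\omega\to L$ there is a sequence of finite sets $(F_k)\in L$ with $\varphi(k)\in F_k$ for all $k$. So every element of $\omega^\omega$ is bounded by one in $L$, and $\omega_1=\omega_1^L$ is regular.

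**Definability.** From now on, $\Sigma_k$ and $\Pi_k$ refer to definability without parameters over the sets of $M$ with countable transitive closure. We use the following standard facts [3, Chapters 13 and 25].

- A $\Sigma_k$ set of reals is $\Sigma^1_{k+1}$ for $k=1,2$. This needs no choice: one replaces countable sets by reals coding them.
- The relations $x\in L$ and $y=L_\gamma$ are $\Sigma_1$.
- Suppose $(a_\alpha)_{\alpha<\omega_1}$ is built in $L$ by always taking the $<_L$-least real that satisfies a fixed condition on it and the earlier terms, where the condition is $\Delta_1$ over $L_{\omega_1}$. Then $\alpha\mapsto(a_\beta)_{\beta\le\alpha}$ is $\Sigma_1$.

All our recursions have this form, because $\Pi^1_1$ conditions are $\Delta_1$ over $L_{\omega_1}$.

## 4. The Luzin and Sierpiński sets

In this section "interval" means a nonempty open interval with rational endpoints. Enumerate the intervals recursively as $(I_k)$.

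A *meager code* is a sequence of intervals $J_k\subseteq I_k$. It codes the meager set of reals that lie in only finitely many $J_k$. A *null code* is a set $\mathcal J$ of intervals of finite total length $\|\mathcal J\|$. It codes the null set of reals that lie in infinitely many members of $\mathcal J$.

**Lemma 5.** In $M$, every meager (null) set $Z$ is contained in a set with a meager (null) code in $L$.

*Proof.* Suppose $Z$ is meager. It is disjoint from the intersection of a decreasing sequence of dense open sets $U_k$, coded in some $N_n$. The property "some interval $J\subseteq I_k$ is forced by every cell to lie in $\dot U_k$" is a $k$-requirement: go through the cells, shrinking the cell and the interval each time. Lemma 1 and density give a sequence $(J_k)\in L$ with $J_k\subseteq I_k\cap U_k$. A real in infinitely many $J_k$ lies in every $U_k$, hence outside $Z$.

For null sets we first show that *every null code $\mathcal J\in M$ with $\|\mathcal J\|<c$ is contained in a null code $\mathcal J'\in L$ with $\|\mathcal J'\|<c$.* Let $\mathcal J\in N_n$, and take a rational $\varepsilon>0$ with $\|\mathcal J\|+2\varepsilon<c$. In $N_n$, split $\mathcal J$ into finite sets $\mathcal F,\varphi(0),\varphi(1),\dots$ with
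$$\|\varphi(k)\|\le\varepsilon2^{-k}3^{-nk}.$$
Take $\Phi$ from Lemma 4. Let $\mathcal J'$ be the union of $\mathcal F$ and all those $\Phi(\tau)$, for $k<\omega$ and $\tau\in(3^k)^n$, that are sets of intervals obeying the bound for $k$. Then $\mathcal J\subseteq\mathcal J'\in L$ and $\|\mathcal J'\|\le\|\mathcal J\|+2\varepsilon$.

Now let $Z$ be null. By the above, for each $j$ there is a $<_L$-least $\mathcal J_j\in L$ that covers $Z$ and has $\|\mathcal J_j\|<2^{-j}$. Then $\bigcup_j\mathcal J_j\in M$ is a null code for a superset of $Z$. Enlarge it to a null code in $L$. ∎

**Proof of (a) and (b).** Let $Y_\alpha$, $\alpha<\omega_1$, be the sets given by the meager codes in $L$, taken in $<_L$-order. Let $x_\alpha$ be the $<_L$-least real outside $\bigcup_{\beta\le\alpha}Y_\beta\cup\{x_\beta:\beta<\alpha\}$, and put $\Lambda=\{x_\alpha:\alpha<\omega_1\}$.

In $M$, the set $\Lambda$ is uncountable and $\Lambda\cap Y_\alpha\subseteq\{x_\beta:\beta<\alpha\}$. By Lemma 5 it is a Luzin set. It is $\Sigma_1$. Since every real lies in some $Y_\alpha$, we also have
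$$x\notin\Lambda\iff\exists\alpha\ \big(x\in Y_\alpha\setminus\{x_\beta:\beta<\alpha\}\big).$$
So $\Lambda$ is $\Delta^1_2$. The same argument with null codes gives a $\Delta^1_2$ Sierpiński set. ∎

## 5. The Hamel basis

Span and independence are over $\mathbb Q$. The span of a $\sigma$-compact set $E\subseteq\mathbb R$ is $\sigma$-compact. If compact sets are coded by countable dense subsets, then "$x\in E$" and "$x\in\operatorname{span}E$" are arithmetical in $x$ and the code of $E$.

**Lemma 6** (in $L$)**.** Let $p\subseteq X_n$ be a box, $f:X_n\to\mathbb R$ continuous, and $E\subseteq\mathbb R$ independent and $\sigma$-compact. There are a box $q\subseteq p$ and an independent $\sigma$-compact $E'\supseteq E$ with $f[q]\subseteq\operatorname{span}E'$.

*Proof.* We use induction on $n$. For $n=0$, add the single value of $f$ to $E$ unless it is already in the span.

For $n>0$, write $\operatorname{span}E=\bigcup_mW_m$ with each $W_m$ compact. Apply Lemma 2 to the closed relations
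$$f(u^0)-\sum_{j=1}^lc_jf(u^j)\in W_m\qquad(l,m<\omega,\ c_j\in\mathbb Q).$$

In case (1), the set $E'=E\cup f[q]$ is independent. Indeed, a nontrivial linear relation must involve a member of $f[q]\setminus E$, and dividing by its coefficient gives one of the excluded relations.

In case (2), we have $f(u)-\sum_jc_jf(\pi_ju)\in\operatorname{span}E$ for all $u\in q$. Each $f\circ\pi_j$ is a continuous function of fewer than $n$ coordinates. Apply the induction hypothesis to these functions in turn, each time shrinking the relevant factors of $q$ and enlarging $E$. On the final box, every $f\circ\pi_j$ takes its values in the span of the final set $E'$. Hence so does $f$. ∎

**Proof of (d).** In $L$, list in $<_L$-order the codes of all pairs $(p_\alpha,f_\alpha)$ consisting of a box and a continuous real function on the same $X_n$, for all $n$. Recursively take the $<_L$-least code for a box $q_\alpha\subseteq p_\alpha$ and an independent $\sigma$-compact set $E_\alpha$ such that
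$$\bigcup_{\beta<\alpha}E_\beta\subseteq E_\alpha,\qquad f_\alpha[q_\alpha]\subseteq\operatorname{span}E_\alpha .$$
Lemma 6 makes this possible. These conditions are $\Pi^1_1$ in the codes, so they remain true in $M$.

In $M$, let $H$ be the union of the reinterpreted sets $E_\alpha$. It is independent. Every real has the form $f(z)$ with $z$ generic and $f$ in $L$. The boxes $q_\alpha$ with $f_\alpha=f$ are dense, so one of them contains $z$, and then $f(z)\in\operatorname{span}E_\alpha$. Thus $H$ is a Hamel basis. Finally,
$$x\in H\iff\exists\alpha\ (x\in E_\alpha),\qquad x\notin H\iff\exists\alpha\ \big(x\in(\operatorname{span}E_\alpha)\setminus E_\alpha\big).$$
So $H$ is $\Delta^1_2$. ∎

## 6. The Bernstein set

We work in $M$. For distinct $x,y\in2^\omega$, let $\delta(x,y)$ be the first position at which they differ. Let $g\in\omega^\omega\cap L$. A set $C\subseteq2^\omega$ is *$g$-sparse* if it has no three distinct points $x,y,y'$ with
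$$\delta(x,y)<\delta(x,y')<g(\delta(x,y)).$$
A point $x\in2^\omega$ is *$g$-sparse* if it belongs to a $g$-sparse closed set in $L$.

Constructible points are $g$-sparse for every $g$. Write $g\le^*g'$ if $g(m)\le g'(m)$ for all large $m$. In that case every $g'$-sparse point is $g$-sparse: intersect the witnessing set with a small clopen neighbourhood of the point.

The next lemma is the reason for using ternary conditions. It would fail for an ordinary Sacks real.

**Lemma 7.** If $x\in2^\omega\setminus L$, there is $g\in L$ such that $x$ is not $g$-sparse.

*Proof.* Write $x=f(z)$ with $z\in X_n$ generic, $f$ continuous and in $L$, and $n$ least possible. Then $n\ge1$. Apply Lemma 2 to the single relation $f(u)=f(v)$. By genericity, $z$ lies in a box $q$ satisfying (1) or (2). In case (2), $x=f(\pi_1z)$ is a continuous function in $L$ of a proper subtuple of $z$, contrary to the choice of $n$. So (1) holds, that is, $f$ is injective on $q$.

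Both $f|q$ and its inverse are uniformly continuous. So in $L$ we can choose, for each $m$, first $k_m$ and then $g(m)$ such that for all distinct $u,v\in q$,
$$\delta(f(u),f(v))\le m\ \Longrightarrow\ u|k_m\ne v|k_m\ \Longrightarrow\ \delta(f(u),f(v))<g(m).$$

Let $C$ be a closed set in $L$ containing $x$. By (G), $q\cap f^{-1}[C]$ contains a triple. Three distinct binary sequences cannot all split from each other at the same position. So we can name the points of the triple $u,v,w$ in such a way that
$$m:=\delta(f(u),f(v))<\delta(f(u),f(w)).$$
Then $u|k_m\ne v|k_m$. Since the points form a triple, also $u|k_m\ne w|k_m$. Hence $\delta(f(u),f(w))<g(m)$, and $C$ is not $g$-sparse. ∎

**Lemma 8.** For every perfect tree $T\subseteq2^{<\omega}$ there is $d\in\omega^\omega\cap L$ with the following property. If $g\in L$ and $d\le^*g$, then some branch of $T$ is $g$-sparse but not $(g\circ g)$-sparse.

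*Proof.* Choose $d\in L$ so large that every node of $T$ of length $m$ extends to a splitting node of length less than $d(m)$. Suppose $g(m)\ge d(m)$ for all $m\ge m_0$, and let $T\in N_n$ with $n\ge1$.

Call a map $e:2^{<\omega}\to2^{<\omega}$ *good* if for all $\sigma$ and all $a<2$,
$$e(\sigma)^\frown a\subseteq e(\sigma^\frown a)\quad\text{and}\quad g(|e(\sigma)|)\le|e(\sigma^\frown a)|<g(g(|e(\sigma)|)).$$
In $N_n$ there is a good map $e$ into the splitting nodes of $T$. Start with a splitting node of length at least $m_0$. Given $e(\sigma)$ of length $m$, extend $e(\sigma)^\frown a$ inside $T$ to length $g(m)$, and then to a splitting node of length less than $d(g(m))\le g(g(m))$.

By Lemma 4 there are a generic $z\in X_n$ and $\Phi\in L$ such that $\Phi(z|k)$ is the restriction of $e$ to $2^{<2n(k+1)}$. The idea is to follow $e$ along a code for $z$, so that each part of the branch reveals the next part of $e$.

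Let $D$ be the set of $t\in X_n$ for which there is a good map $e_t$ whose restriction to $2^{<2n(k+1)}$ is $\Phi(t|k)$ for every $k$. Any failure of this is witnessed by some $t|k$, so $D$ is a closed set in $L$. Also $z\in D$ and $e_z=e$.

Code $t\in X_n$ by a sequence $\bar t\in2^\omega$ made of consecutive blocks of length $2n$. Block $k$ lists the digits $t_0(k),\dots,t_{n-1}(k)$, with $0,1,2$ written as $00,01,10$. For $t\in D$ put
$$f(t)=\bigcup_je_t(\bar t|j),\qquad \ell_t(j)=|e_t(\bar t|j)|.$$
Then $f:D\to2^\omega$ is a continuous function in $L$, and $x=f(z)$ is a branch of $T$. Each $\ell_t$ is strictly increasing, and
$$g(\ell_t(j))\le\ell_t(j+1)<g(g(\ell_t(j))).\tag{i}$$

Let $t,t'\in D$ be distinct, and let $j=\delta(\bar t,\bar t')$ lie in block $k$. Then $t|k=t'|k$ and $j<2n(k+1)$. So $e_t$ and $e_{t'}$ take the same value at $\bar t|j$, and $f(t)$ and $f(t')$ split at that node. That is,
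$$\delta(f(t),f(t'))=\ell_t(\delta(\bar t,\bar t')).\tag{ii}$$
By (i) and (ii), the compact set $f[D]$ is $g$-sparse. It is in $L$, so $x$ is $g$-sparse.

Now let $C$ be any closed set in $L$ containing $x$. By (G), $f^{-1}[C]$ contains a triple $t,t',t''$. Say their $0$th coordinates split at position $k$, with digits $0,1,2$ respectively. For $j=2nk$ we have $\delta(\bar t,\bar t'')=j$ and $\delta(\bar t,\bar t')=j+1$. By (i) and (ii), the points $f(t),f(t''),f(t')$ show that $C$ is not $(g\circ g)$-sparse. ∎

**Proof of (c).** In $L$, define functions $g_\alpha$ for $\alpha<\omega_1$ as follows.

- Put $g_{\alpha+1}=g_\alpha\circ g_\alpha$.
- For $\alpha=\omega\cdot\xi$, let $g_\alpha$ be the $<_L$-least function that is everywhere above the identity, is $\le^*$-above all earlier $g_\beta$, and is $\le^*$-above the $\xi$th element of $\omega^\omega\cap L$.

This sequence is $\le^*$-increasing and cofinal in $\omega^\omega\cap L$. Let $\rho(x)$ be the least $\alpha$ such that $x$ is not $g_\alpha$-sparse. By Lemma 7, $\rho(x)$ is defined exactly when $x\notin L$. Put
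$$B=\{x\in2^\omega\setminus L:\rho(x)\text{ is odd}\}.$$
By Lemma 8, on each perfect set $\rho$ takes the value $\alpha+1$ for all sufficiently large $\alpha<\omega_1$. So $B$ is a Bernstein set.

"$x$ is $g$-sparse" is $\Sigma_1$, since it says that $x$ is a branch of a constructible tree whose set of branches is $g$-sparse. As $\omega_1$ is regular, $\rho(x)=\alpha$ holds exactly when

- $x$ is not $g_\alpha$-sparse, and
- some $L_\gamma$ with $\gamma<\omega_1$ contains, for every $\beta<\alpha$, a tree witnessing that $x$ is $g_\beta$-sparse.

Thus "$\rho(x)=\alpha$" is $\Sigma_2$, and so is $B$. Its complement is also $\Sigma_2$, since $x\notin B$ if and only if $x\in L$ or $\rho(x)$ is even. Hence $B$ is $\Delta^1_3$.

To obtain a subset of $\mathbb R$, pull $B$ back along the map that sends a real to the binary expansion of its fractional part. Every perfect subset of $\mathbb R$ contains a Cantor set of irrationals lying between two consecutive integers, and the map sends such a set homeomorphically onto a perfect subset of $2^\omega$. So the pullback is a $\Delta^1_3$ Bernstein set. ∎

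Together with Lemma 3, this proves the Theorem.
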